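# Lyapunov exponent and natural invariant density of almost every logistic map: A filtered moment ansatz and its order of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct the Lyapunov exponent and the natural invariant density of the logistic map from the first $m$ Chebyshev moments of its natural measure. For almost every parameter, an explicit linear formula gives the exponent with error at most $\exp(-m^{1/2-\varepsilon})$ for all large $m$. For almost every chaotic parameter, a companion formula gives the density at almost every point at the same rate, although the density is unbounded on every subinterval of its support. We also prove two lower bounds for the density. The maximum entropy solution built from the same moments cannot converge pointwise at the rate $m^{-1-\varepsilon}$, and no polynomial reconstruction can improve the power $1/2$.

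## 1. Introduction

Recovering a distribution on an interval from finitely many moments is an old inverse problem. The data generally leave many candidates, and a standard rule for choosing among them is to maximize the entropy [1]. Maximum entropy (ME) solutions converge in $L^1$ when the true density has finite entropy [2], and they converge rapidly when its logarithm is smooth [3]. Much less is known for the singular densities produced by chaotic maps with a critical point.

Steeb *et al* [4] applied the ME principle to chaotic maps using three moments. Ding and Mead [5] reached an accuracy of about 1% in the Lyapunov exponent with twelve. Biswas, Shimoyama and Mead [6] passed to Chebyshev moments and used up to 150 of them (see also [7]). They reported errors below one part in $10^3$, observed pointwise convergence of the density, and reproduced the sharply peaked density of the logistic map at $r=3.79285$. They gave no error bound.

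Proven results exist for methods based on the transfer operator. These include algebraic rates for smooth densities [8], exponential rates for analytic expanding Markov maps [9, 10], and rigorous high-precision computations for intermittent maps [11]. None covers a typical chaotic logistic map, whose density has inverse square root singularities on a dense subset of its support [12].

This paper treats those maps, using the same moments as [6]. We obtain the error $\exp(-m^{1/2-\varepsilon})$ for both the exponent and the density (Theorem 1). We show that the ME density converges at best algebraically (Theorem 2), and that the power $1/2$ is optimal for polynomial reconstructions of the density (Theorem 3). We know of no earlier superalgebraic rate for this reconstruction problem.

Our formulas use a spectral filter, a standard device for piecewise smooth functions [13] and in the kernel polynomial method [14]. The usual rapid-convergence theory needs an interval of smoothness, and here there is none in the support. Instead we use the fact that the $k$th singularity has exponentially small weight, while its distance from a typical point is at least $k^{-1-\varepsilon}$. Related observations underlie Ruelle's description of the density of Misiurewicz maps [15] and the Whitney smoothness results of Contreras and Dolgopyat for piecewise expanding maps [16].

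Section 2 introduces the ME solution and the filter. Section 3 develops the required properties of the logistic map. Section 4 gives the reconstruction formulas and a local error bound. Section 5 states and proves the three theorems, and Section 6 concludes.

## 2. Maximum entropy and filtered approaches to the Hausdorff moment problem

Let $\mu$ be a probability measure on $[0,1]$, with shifted Chebyshev moments
$$\mu_k=\int T_k^*\,d\mu,\qquad T_k^*(x)=T_k(2x-1).$$
We write $|E|$ for the Lebesgue measure of a set $E$. The letters $C$ and $\kappa$ denote positive constants that depend only on quantities held fixed, such as the map.

If $\mu$ has a density $\rho$, the ME solution is the unique density
$$q_m=\exp\Big(\sum_{k=0}^m\lambda_kT_k^*\Big)$$
with moments $\mu_0,\dots,\mu_m$ [1, 2]. Put $H_m=\int\rho\ln(\rho/q_m)\,dx$.

The first lemma shows that fast convergence on any set of positive measure forces fast convergence of $H_m$. It uses Csiszár's Pythagorean identity [17] and a lower bound for orthogonal polynomials in the spirit of Máté, Nevai and Totik [18].

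**Lemma 1.** *Let $\rho$ have finite entropy. Then $H_m$ decreases to $0$. If $|E|>0$ and $q_{m-1},q_m\ge a_0>0$ on $E$, then*
$$H_{m-1}-H_m\le C\sup_E|q_m-q_{m-1}|^2,$$
*where $C$ depends only on $|E|$ and $a_0$.*

*Proof.* For $n>m$, the function $\ln(q_n/q_m)$ is a polynomial of degree at most $n$. Hence
$$0\le\int q_n\ln(q_n/q_m)\,dx=H_m-H_n .$$
As $n\to\infty$, $q_n\,dx\to\mu$ weakly. Lower semicontinuity of relative entropy gives $H_m\le H_m-\lim H_n$, so $\lim H_n=0$.

Put $w=\ln(q_m/q_{m-1})$ and $a=\int_0^1q_m^sq_{m-1}^{1-s}\,ds$. Then $aw=q_m-q_{m-1}$, $\int a\le1$, and $a\ge a_0$ on $E$. Let $\varphi_k$ be the orthonormal polynomials for the weight $a$. The moment constraints make $w$ orthogonal to all polynomials of degree less than $m$. Therefore $w=\lambda\varphi_m$, where
$$\lambda^2=\int(q_m-q_{m-1})w\,dx\ge H_{m-1}-H_m .$$
Since $|w|\le|q_m-q_{m-1}|/a_0$ on $E$, it remains to bound $\eta=\sup_E|\varphi_m|$ from below.

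Choose an odd $N\in[m/2,m]$ and set $Q_x(y)=T_N(y-x)/(N(y-x))$. This polynomial has degree less than $m$ and satisfies
$$|Q_x(x)|=1,\qquad |Q_x(y)|\le\min\{1,(N|y-x|)^{-1}\}.$$
Thus $\iint Q_x(y)^2a(y)\,dy\,dx\le4/N$. By the Cauchy–Schwarz and Markov inequalities,
$$\sum_{k<m}\varphi_k(x)^2\ge\Big(\int Q_x^2\,a\Big)^{-1}\ge\frac{m|E|}{32}$$
outside a set of measure at most $|E|/4$. Also $|\varphi_{m-1}|\le A:=2(a_0|E|)^{-1/2}$ on $E$ outside a set of measure at most $|E|/4$. Both bounds hold on some $F\subset E$ with $|F|\ge|E|/2$.

A nonconstant polynomial of degree at most $m$ takes each value at most $m$ times. Hence $\int_F|\varphi_m'|\le2m\eta$ and $\int_F|\varphi_{m-1}'|\le2mA$. The Christoffel–Darboux formula reads
$$\sum_{k<m}\varphi_k^2=\gamma_m(\varphi_m'\varphi_{m-1}-\varphi_{m-1}'\varphi_m),\qquad 0<\gamma_m=\int x\varphi_m\varphi_{m-1}a\,dx\le1 .$$
Integrating over $F$ gives $m|E|^2/64\le4m\eta A$, so $\eta\ge|E|^2/(256A)$. ∎

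We now define the filter. Choose positive integers $\ell,b$ with $4\ell b\le m$, and let $M=\lfloor3m/4\rfloor$. Define weights $\sigma_k$ by
$$K_m(\theta)=\frac{\sin((M+\frac12)\theta)}{\sin(\theta/2)}\,W(\theta)=1+2\sum_{k=1}^m\sigma_k\cos k\theta,\qquad W(\theta)=\Big(\frac{\sin(\ell\theta/2)}{\ell\sin(\theta/2)}\Big)^{2b}.\tag{1}$$
Equivalently, $\sigma_k$ is the probability that a sum of $2b$ independent variables, uniform on $\{0,\dots,\ell-1\}$, lies within $M$ of $k+b(\ell-1)$. The weights are therefore rational numbers in $[0,1]$. We write $K_m*u(\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}K_m(\theta-t)u(t)\,dt$.

**Lemma 2.** *Let $\ell\ge3$ and $\delta=e\pi/\ell$. Let $u$ be integrable and $2\pi$-periodic. Suppose that its restriction to $[\theta_0-\delta,\theta_0+\delta]$ continues holomorphically to the square $|\mathrm{Re}(z-\theta_0)|\le\delta$, $|\mathrm{Im}\,z|\le\delta$, with bound $A$. Then*
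$$|K_m*u(\theta_0)-u(\theta_0)|\le(2A+\ell\|u\|_1)\,e^{-2b}.$$

*Proof.* Take $\theta_0=0$. For $|\mathrm{Re}\,z|\le\pi$ we have $|\sin(z/2)|\ge|z|/\pi$. If also $|z|\ge\delta$, then
$$|W(z)|\le e^{b\ell|\mathrm{Im}\,z|-2b}.$$
The part $\delta\le|t|\le\pi$ of the convolution is thus at most $\ell\|u\|_1e^{-2b}$.

Move the remaining integral to the upper half of the boundary of the square, and split $\sin((M+\frac12)z)$ into two exponentials. Then move the term containing $e^{-i(M+1/2)z}$ to the lower half of the boundary. Its pole at $0$ contributes exactly $u(0)$.

Since $M+\frac12\ge b\ell$, each remaining integrand is bounded by $\pi Ae^{-2b}/(2\delta)$ on a path of length $4\delta$. After division by $2\pi$, the two paths contribute at most $2Ae^{-2b}$. ∎

## 3. Lyapunov exponent and natural invariant density in the logistic family

Let $f(x)=f_r(x)=rx(1-x)$ with $0<r\le4$. Put $c=1/2$ and $c_k=f^k(c)$. The Perron–Frobenius operator and the Lyapunov exponent of the natural measure $\mu$ are
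$$Lg(x)=\sum_{f(y)=x}\frac{g(y)}{|Df(y)|},\qquad\Gamma=\int\ln|Df|\,d\mu .$$

A parameter is *regular* if $f$ has an attracting cycle whose multiplier has modulus in $(0,1)$. Then $\mu$ is uniform on that cycle. A parameter is *Collet–Eckmann* (CE) if $|Df^k(c_1)|$ grows exponentially. Then $\mu=\rho\,dx$ is the unique absolutely continuous invariant probability. CE parameters have positive measure.

We use four published results. In (F2)–(F4) the map is CE.

**(F1)** (Avila and Moreira [19].) Almost every parameter is regular or CE. Almost every CE parameter satisfies $\inf_{k\ge1}k^\gamma|c_k-c|>0$ for every $\gamma>1$. We call such CE parameters *typical*.

**(F2)** (Keller [20]; Nowicki and van Strien [21]; Nowicki [22].) The support $\Lambda$ of $\mu$ is a union of intervals $I_j$, $j\in\mathbb Z/p\mathbb Z$, with disjoint interiors and $f(I_j)=I_{j+1}$. The point $c$ is interior to $I_0$, and $I_j$ has endpoints $c_j,c_{j+p}$ for $1\le j\le p$. Moreover $\rho\ge\rho_*>0$ on $\Lambda$, and $\mu(A)\le C|A|^{1/2}$ for measurable $A$. In particular $\rho\in L^{3/2}$.

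**(F3)** (Keller and Nowicki [23].) Uniformly over intervals $J\subset I_j$,
$$\big\|L^n1_J-p|J|\,\rho1_{I_{j+n}}\big\|_1\le Ce^{-\kappa n}.$$
This is exponential convergence to equilibrium for initial densities of bounded variation, applied to the last renormalization of $f$. It passes from $I_0$ to the other intervals because $f^{p-j}:I_j\to I_0$ is a diffeomorphism for $0<j<p$.

**(F4)** (Tsujii [24]; Levin [25].) The family is transversal:
$$\tau=\sum_{i\ge0}\frac{c_i(1-c_i)}{Df^i(c_1)}\ne0 .$$
The sum is the limit of $\partial_rf_r^{n+1}(c)/Df_r^n(c_1)$, so its nonvanishing is unaffected by passing to the normal form $t-x^2$.

For a CE map, define
$$h_n=\frac1{p|I_0|}\sum_{i=0}^{p-1}L^{n+i}1_{I_0},\qquad Z_n=\{0,1,c_1,\dots,c_{n+3p}\}.$$
Each $h_n$ is a probability density, and $h_n\le C\rho$ because $1_{I_0}\le\rho/\rho_*$. Interpolating between (F3) and the $L^{3/2}$ bound gives
$$\|h_n-\rho\|_{5/4}\le Ce^{-\kappa n}.\tag{2}$$

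The next lemma uses the Herglotz property of inverse branches, which is familiar from renormalization theory [26].

**Lemma 3.** *(i) If $\psi$ is a smooth inverse branch of an iterate of $f$ on an open interval $J$, then*
$$|\psi'(x)|=\alpha+\int_{\mathbb R\setminus J}\frac{d\nu(t)}{(t-x)^2}\qquad(x\in J)\tag{3}$$
*with $\alpha\ge0$ and $\nu$ a positive measure. If $(x-d,x+d)\subset J$, the continuation of (3) to $|z-x|\le d/2$ is bounded by $9|\psi'(x')|$ for every real $x'$ with $|x'-x|\le d/2$.*

*(ii) On each component of $[0,1]\setminus Z_n$, the function $h_n$ is a finite positive combination of functions (3). If $\operatorname{dist}(x,Z_n)\ge d$, its continuation satisfies $|h_n(z)|\le9/d$ for $|z-x|\le d/2$.*

*Proof.* The branch $\psi$ is a composition of maps $x\mapsto c\pm\sqrt{(c_1-x)/r}$. Each of these preserves or exchanges the two half-planes. So one of $\pm\psi$ is a Herglotz function that is real on $J$ and analytic across it. Differentiating its Nevanlinna representation [27] gives (3). The bound follows from $|t-x'|\le3|t-z|$ for $t\notin J$.

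For $i<p$, the set $Z_n$ contains the critical values of $f^{n+i}$ and the images of the endpoints of $I_0$. Hence the branches contributing to $h_n$ are the same throughout a component. Sum the bound in (i) over these branches and average over $x'$, using $\int h_n=1$. ∎

The following lemma is needed only for Theorem 3. It says that a typical point lies in the domain of inverse branches of depth $k$ that have a singularity at distance about $k^{-1+\eta}$ or less. The transfer from phase space to parameter space follows the idea of Benedicks and Carleson [28].

**Lemma 4.** *Fix $0<\eta<1/2$. For almost every CE parameter and almost every $x\in\Lambda$, there are infinitely many $k$ for which some $y$ satisfies*
$$f^k(y)=x,\qquad|y-c|\le1/k,\qquad|y-c|\,|Df^k(y)|\le k^{-1+\eta}.\tag{4}$$

*Proof.* For each parameter, almost every $x$ satisfies $\inf_{i\ge1}i^{3/2}|x-c_i|>0$, by the Borel–Cantelli lemma. Suppose the assertion fails. By Fubini's theorem and the Lebesgue density theorem, there are then $k_0$, a typical $r_0<4$, and such a point $x$ interior to one of the intervals $I_a$ of $f_{r_0}$, with the following property: $r_0$ is a density point of the set of parameters for which (4) fails at $x$ for all $k\ge k_0$.

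We shall find arbitrarily small intervals centred at $r_0$ in which a fixed proportion of parameters satisfy (4) with some $k\ge k_0$. This is a contradiction. Below, $f$, $c_i$ and $\mu$ refer to $r_0$.

*Step 1: a parameter interval.* Put $D_i=|Df^i(c_1)|$. Let $n\to\infty$ through the integers with $D_n=\max_{i\le n}D_i$. Set
$$\beta=n^{-4}/D_n,\qquad\omega=[r_0-\beta,r_0+\beta].$$
For $r\in\omega$ and $|z-c_1|\le\beta$, put $e_i=f_r^i(z)-c_{i+1}$. By (F1), $|c_{i+1}-c|\ge C^{-1}n^{-2}$ for $i<n$. Therefore
$$\frac{|e_{i+1}|}{D_{i+1}}\le(1+Cn^2|e_i|)\frac{|e_i|}{D_i}+\frac\beta{D_{i+1}}.$$
Since $\sum1/D_i<\infty$, induction gives $|e_i|\le C\beta D_i\le Cn^{-4}$ for $i\le n$. Each factor in the chain rule then changes by a relative amount $O(n^{-2})$, so
$$Df_r^i(z)=(1+O(1/n))\,Df^i(c_1)\qquad(i\le n).\tag{5}$$

For $\xi(r)=f_r^{n+1}(c)$ it follows that, uniformly on $\omega$,
$$\xi'(r)=Df_r^n(r/4)\sum_{i=0}^n\frac{f_r^i(c)(1-f_r^i(c))}{Df_r^i(r/4)}=(\tau+o(1))\,Df^n(c_1).$$
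By (F4), $\xi$ has distortion tending to $1$. Its image has length $(2+o(1))|\tau|n^{-4}$. It contains an interval $T\subset I_{n+1}$ of length $|\tau|n^{-4}/2$ with endpoint $c_{n+1}$.

*Step 2: most of $T$ comes close to $x$.* Put
$$\delta=n^{-1+\eta/2},\qquad t=p\lceil\ln^2n\rceil,\qquad Q=\lceil n^{1-\eta/4}\rceil .$$
Let $B=[x-\delta,x+\delta]$ and $\hat B=[x-2\delta,x+2\delta]$. Both lie in the interior of $I_a$. Note that $e^{-\kappa t}$ decays faster than any power of $n$.

The probability $\hat\mu=p\,\mu|_{I_a}$ is invariant under $f^t$. The bounded function $g=1_B/(p\rho)$ satisfies $\int g\,d\hat\mu=2\delta$ and $\int g^2d\hat\mu\le C\delta$. By (F3), for $i\ge1$,
$$\int g\,(g\circ f^{it})\,d\hat\mu=\int g\,L^{it}1_B\,dx=4\delta^2+O(e^{-\kappa t}).$$
Chebyshev's inequality for $Y=\sum_{i=0}^{Q-1}g\circ f^{it}$ now gives
$$\hat\mu(Y=0)\le C(\delta Q)^{-1}+C\delta^{-2}e^{-\kappa t}\to0 .$$

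Choose $0\le j_0<p$ with $f^{j_0}(I_{n+1})=I_a$. By (F3), $f^{j_0+t}$ carries normalized Lebesgue measure on $T$ to within $o(1)$ of $\hat\mu$ in total variation. Thus all of $T$, apart from a set of measure $o(|T|)$, visits $B$ at one of the times $j=j_0+it$, $1\le i\le Q$. These times satisfy $t\le j=o(n)$.

*Step 3: most visits have bounded distortion.* Suppose an interval $J$ lies in one of the intervals of (F2) and $f^i(J)\subset\hat B$. Integrating (F3) outside $\hat B$ gives
$$|J|\le Ce^{-\kappa i}.\tag{6}$$

Consider a visit $f^j(v)\in B$ with $v\in T$. The component of $f^{-j}(\hat B)$ containing $v$ maps diffeomorphically onto $\hat B$, unless for some $1\le i\le j$ the point $f^{j-i}(v)$ lies in the component $J_i$ of $f^{-i}(\hat B)$ containing $c$.

In the exceptional case $c_i\in\hat B$, so $i\ge C^{-1}\delta^{-2/3}\ge\sqrt n$. Applying (6) to $J_i\cap I_0$ shows that $J_i\subset I_0$ and $|J_i|\le Ce^{-\kappa i}$. By (F2) and the invariance of $\mu$, the points of $T$ having an exceptional visit have measure at most
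$$Cn^2e^{-\kappa\sqrt n/2}=o(|T|).$$

The remaining visiting points are covered by components $V$ of the sets $f^{-j}(B)$ whose inverse branches extend to $\hat B$. By (6), $|V\cap T|\le Ce^{-\kappa t}$, so we may discard those $V$ not contained in $T$. The covering lemma gives a disjoint subfamily of total length at least $|T|/4$.

By Lemma 3(i), $|Df^j|\le18\delta/|V|$ on $V$. The two end pieces of $V$ that map onto the outer quarters of $B$ each have length at least $|V|/36$. Let $V^*$ be the right-hand piece if $Df^n(c_1)>0$, and the left-hand piece otherwise. By Step 1, the parameters with $\xi(r)\in\bigcup V^*$ form a fixed proportion of $\omega$.

*Step 4: these parameters satisfy (4).* Let $\xi(r)\in V^*$. Since $j=o(n)$ and $\beta$ is exponentially small in $n$,
$$\|f_r^j-f^j\|_{C^1}\le C^j\beta=o(\delta).$$
So some $v$ between the two end pieces of $V$ satisfies $f_r^j(v)=x$ and $|Df_r^j(v)|\le C\delta/|V|$.

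By (5), $f_r^n$ maps $[r/4-\beta/2,\,r/4]$ onto an interval of length at least $n^{-4}/4>|V|$ with endpoint $\xi(r)$. By the choice of $V^*$, this interval contains $v$. Thus $v=f_r^n(z)$ with $0\le(r/4-z)|Df_r^n(z)|\le2|V|$.

Write $z=f_r(y)$, so that $|y-c|\,|Df_r(y)|=2(r/4-z)$. With $k=n+j+1$ we obtain
$$f_r^k(y)=x,\qquad|y-c|\le\sqrt\beta,\qquad|y-c|\,|Df_r^k(y)|\le C\delta .$$
Since $n<k<2n$, this gives (4) for large $n$. ∎

## 4. Reconstruction of the exponent and the density as a filtering problem

With the weights (1), our estimates are
$$\Gamma_m=\ln\frac r2+\sum_{1\le j\le m/2}\frac{(-1)^{j+1}}j\,\sigma_{2j}\,\mu_{2j},\tag{7}$$
$$\rho_m(x)=\frac{1+2\sum_{k=1}^m\sigma_k\,\mu_k\,T_k^*(x)}{\pi\sqrt{x(1-x)}}.\tag{8}$$
No optimization is needed. The formulas are also stable. Errors of size at most $\epsilon_0$ in the moments change $\Gamma_m$ by at most $\epsilon_0(1+\ln m)$, and the numerator of (8) by at most $2m\epsilon_0$.

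To write them as convolutions, put $x(\theta)=(1+\cos\theta)/2$ and
$$U(\theta)=\frac12\int\ln|4(y-x(\theta))|\,d\mu(y).$$
The expansion $\ln|2(\cos t-\cos\theta)|=-2\sum_{k\ge1}k^{-1}\cos kt\cos k\theta$ shows that $U$ has Fourier series $-\sum_{k\ge1}k^{-1}\mu_k\cos k\theta$. Since $|Df(y)|=2r|y-c|$,
$$\Gamma=\ln\frac r2+2U(\pi/2),\qquad\Gamma_m=\ln\frac r2+2\,(K_m*U)(\pi/2).\tag{9}$$
Likewise, the numerator of (8) at $x(\theta)$ equals $K_m*u(\theta)$, where $u(\theta)=\frac\pi2|\sin\theta|\,\rho(x(\theta))$.

**Proposition 5.** *Let $f$ be CE and put $d=6e\pi/\ell$. If $x\in(0,1)$ and $\operatorname{dist}(x,Z_n)\ge d$, then*
$$\sqrt{x(1-x)}\;|\rho_m(x)-h_n(x)|\le Cm\,(e^{-2b}+e^{-\kappa n}).\tag{10}$$
*If $\operatorname{dist}(c,Z_n)\ge d$, then*
$$|\Gamma_m-\Gamma|\le Cm\,(e^{-2b}+e^{-\kappa n}).\tag{11}$$
*The constants depend only on $f$.*

*Proof.* Define $u_n$ and $U_n$ as above, with $h_n$ in place of $\rho$. By (2) and Hölder's inequality,
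$$\|u-u_n\|_1+\|U-U_n\|_\infty\le Ce^{-\kappa n}.$$
Since $|K_m|\le2m+1$, replacing $u,U$ by $u_n,U_n$ costs at most $Cme^{-\kappa n}$.

Either hypothesis forces $d\le1/2$. The map $\theta\mapsto x(\theta)$ therefore sends the square of Lemma 2 into the disc of radius $d/4$ about $x(\theta_0)$. Take $\theta_0\in(0,\pi)$ with $x(\theta_0)=x$. By Lemma 3(ii), $u_n$ continues to the square with bound $C/d\le Cm$. Lemma 2 gives (10).

For (11), it suffices to continue $z\mapsto\int\ln|y-z|\,h_n(y)\,dy$ from real $z$ to the disc $|z-c|\le d/4$, with bound $C\ln(1/d)$. In the part $|y-c|>d/2$, replace $\ln|y-z|$ by $\log(\pm(y-z))$, using the sign of $y-c$.

For real $z$, the part $|y-c|\le d/2$ equals the mean of the integrals of $\log(y-z)\,h_n(y)$ along the upper and lower semicircles from $c-d/2$ to $c+d/2$. Here the logarithm is continued from its principal value at the right endpoint, so the terms $\pm i\pi$ cancel in the mean. Both integrals are holomorphic in $z$. They obey the required bound because $|h_n|\le9/d$ on paths of length $\pi d/2$.

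Lemma 2 and (9) now give (11). ∎

## 5. Results and Discussions

We begin with the accuracy of the two formulas. In parts (a) and (b) the filter does not depend on the parameter.

**Theorem 1.** *Take $\ell=b=\lfloor\sqrt m/2\rfloor$ and let $\varepsilon>0$.*

*(a) For almost every $r\in(0,4]$ and all sufficiently large $m$,*
$$|\Gamma_m-\Gamma|\le\exp(-m^{1/2-\varepsilon}).$$

*(b) For every CE parameter, almost every $x\in(0,1)$, and all sufficiently large $m$,*
$$|\rho_m(x)-\rho(x)|\le\exp(-m^{1/2-\varepsilon}).$$

*(c) Suppose $r$ is regular, or is CE with a nonrecurrent critical point. Taking instead a large fixed $\ell$ and $b=\lfloor m/(4\ell)\rfloor$ gives $|\Gamma_m-\Gamma|\le Ce^{-\kappa m}$.*

*Proof.* At a regular parameter the cycle avoids $c$, so $U$ is holomorphic near $\pi/2$. Lemma 2 gives $|\Gamma_m-\Gamma|\le C\ell e^{-2b}$ for large $\ell$. This proves (a) and (c) in the regular case.

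For a nonrecurrent CE parameter, a large fixed $\ell$ satisfies the hypothesis of (11) for all $n$. Letting $n\to\infty$ completes (c).

Now choose $\gamma>1$ with $1/(2\gamma)>1/2-\varepsilon$. At a typical parameter, $\operatorname{dist}(c,Z_n)\ge C^{-1}n^{-\gamma}$. Since $d$ is of order $m^{-1/2}$, we may apply (11) with $n$ of order $m^{1/(2\gamma)}$. With (F1), this proves (a).

By (2) and the Borel–Cantelli lemma, almost every $x$ satisfies
$$\operatorname{dist}(x,Z_n)\ge C_x^{-1}n^{-\gamma},\qquad|h_n(x)-\rho(x)|\le e^{-\kappa n/2}$$
for all large $n$. Applying (10), again with $n$ of order $m^{1/(2\gamma)}$, proves (b). ∎

Of the logistic examples in [6], $r=5/2$ falls under (c). At $r=4$ all $\mu_k$ with $k\ge1$ vanish, so (7) and (8) are exact. Parts (a) and (b) cover almost all chaotic densities, including those with infinitely many peaks that the example $r=3.79285$ is meant to illustrate. We do not claim that this particular decimal value is typical.

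We next compare with the ME solution built from the same exact moments.

**Theorem 2.** *For every CE parameter, every $\varepsilon>0$, and almost every $x\in\Lambda$,*
$$\limsup_{m\to\infty}\;m^{1+\varepsilon}\,|q_m(x)-\rho(x)|=\infty .$$

*Proof.* Otherwise $|q_m-\rho|\le Cm^{-1-\varepsilon}$ for all $m$ on some $E\subset\Lambda$ of positive measure. For large $m$ we have $q_m\ge\rho_*/2$ on $E$. Summing the bound of Lemma 1 gives
$$H_m\le Cm^{-1-2\varepsilon}.\tag{12}$$
We show that the singularity of $\rho$ at $c_1$ makes this impossible.

For $i=1$ and $i=p+1$, the map $f^i$ has a nondegenerate critical point at $c$. It folds a neighbourhood of $c$ into $I_1=[c_{p+1},c_1]$. From $\rho=L^i\rho$ and $\rho\ge\rho_*$ we get $\rho(x)\ge C^{-1}|x-c_i|^{-1/2}$ almost everywhere on $I_1$.

Parametrize $I_1$ affinely by $\cos\theta$, $0\le\theta\le\pi$, with $\theta=0$ at $c_1$. Then
$$d\mu\ge C^{-1}d\theta,\qquad\rho\ge C^{-1}/\theta .$$

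Let $P=\ln q_m$. Let $\mathcal B\subset I_1$ be the set where $|P-\ln\rho|>1$ or $\rho>m^4$. Where $|P-\ln\rho|>1$ we have $(\sqrt\rho-\sqrt{q_m})^2\ge\rho/7$. Also $\int(\sqrt\rho-\sqrt{q_m})^2\le H_m$. Hence
$$\mu(\mathcal B)\le7H_m+m^{-2}\int\rho^{3/2}dx .$$
By (12), $\mathcal B$ has $\theta$-measure $o(\theta_m)$, where $\theta_m=1/(10m\ln m)$.

Outside $\mathcal B$ we have $|P|\le5\ln m$. By Bernstein's inequality, $|P|\ge\frac12\max_{I_1}|P|$ on a $\theta$-interval of length $1/(2m)$. That interval is not contained in $\mathcal B$, so $\max_{I_1}|P|\le10\ln m$. By Bernstein's inequality again, $P$ varies by at most $1$ on $[0,\theta_m]$. Thus the values of $\rho$ on $[0,\theta_m]\setminus\mathcal B$ agree within a factor $e^3$.

Fix $0<t<1$. For large $m$, most of $[0,t\theta_m]$ lies outside $\mathcal B$. Therefore $\rho\ge C^{-1}/(t\theta_m)$ throughout $[0,\theta_m]\setminus\mathcal B$, with $C$ independent of $t$.

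The $x$-interval corresponding to $[\theta_m/2,\theta_m]$ has length of order $\theta_m^2$, so its $\mu$-measure is at least $C^{-1}\theta_m/t$. By (F2) that measure is at most $C\theta_m$. This is a contradiction for small $t$. ∎

Finally, the power $1/2$ in Theorem 1(b) is imposed by the dynamics. The following bound holds however the coefficients are chosen, even with full knowledge of $\rho$.

**Theorem 3.** *For almost every CE parameter the following holds. Let $w$ be positive and real analytic on $(0,1)$, and let $P_m$ be any real polynomials with $\deg P_m\le m$. For every $\varepsilon>0$ and almost every $x\in\Lambda$,*
$$|w(x)P_m(x)-\rho(x)|>\exp(-m^{1/2+\varepsilon})\quad\text{for infinitely many }m.$$

*Proof.* Take a parameter for which Lemma 4 holds for all rational $\eta\in(0,1/2)$, and put $R_m=wP_m$. If the claim fails, there is a set $E\subset\Lambda$ of positive measure on which
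$$|R_m-\rho|\le\exp(-m^{1/2+\varepsilon})\qquad(m\ge m_0).\tag{13}$$
We may assume that $E$ lies in a compact subinterval of $(0,1)$ and that $\rho$ is bounded on $E$. We shall compare high-order divided differences of $R_m$ and $h_n$ at points of $E$.

*Choice of points.* Fix a rational $\eta$ with $0<\eta\le\min\{\varepsilon/3,1/10\}$. For $s$ a power of two, let $X_s$ be the set of $x$ for which (4) holds with some $k\in(s/2,s]$. By Lemma 4 and the Borel–Cantelli lemma, $\sum_s|E\cap X_s|=\infty$. Hence $|E\cap X_s|\ge(\ln s)^{-2}$ for arbitrarily large $s$. For such $s$ put
$$m=s^2,\qquad\delta=s^{-1+2\eta},\qquad N=2\lceil s^{1+4\eta}\rceil,\qquad n=\lceil s^{1+5\eta}\rceil .$$

Let $z_j$ be the zeros of $P_m$ and let $G(x)=\sum_j\ln(1+\delta/|x-z_j|)$. Then $\int_0^1G\le Cm\delta\ln(1/\delta)$. Remove the following sets from $E\cap X_s$:

- the set where $G>s^{1+3\eta}$, of measure at most $Cs^{-\eta}\ln s$;
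- the set where $|h_n-\rho|>e^{-\kappa n/2}$, of measure at most $Ce^{-\kappa n/2}$;
- the sets $f^k(\{y\in\Lambda:h_{n-k}(y)<\rho_*/2\})$ for $k\le s$, of total measure at most $Cs4^se^{-\kappa(n-s)}$;
- the closed $s^{-3}$-neighbourhood of $Z_n$, of measure at most $Cns^{-3}$.

Each bound is $o((\ln s)^{-2})$. The remaining set therefore meets some interval of length $s^{-3}$ in measure at least $s^{-4}$. In this intersection choose $x_0,\dots,x_N$, pairwise at least $s^{-6}$ apart. They lie in one component $J$ of $[0,1]\setminus Z_n$.

*Upper bound for $R_m$.* For $|z-x_0|\le\delta$ we have $|P_m(z)|\le|P_m(x_0)|e^{G(x_0)}$, and $P_m(x_0)$ is bounded by (13). Cauchy's estimate and the mean value formula for divided differences give
$$|R_m[x_0,\dots,x_N]|\le C\exp(s^{1+3\eta})\,(2s^{1-2\eta})^N.\tag{14}$$

*Lower bound for $h_n$.* Let $k\in(s/2,s]$ and $y$ satisfy (4) at $x_0$. For large $s$ we have $y\in I_0$. Consider the branches $\psi$ in $h_n$ whose backward orbit from $x_0$ passes through $y$ after $k$ steps. Their total contribution to $h_n(x_0)$ is
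$$h_{n-k}(y)/|Df^k(y)|\ge4^{-s}\rho_*/2.\tag{15}$$

The Schwarzian derivative of $f$ is $Sf(y)=-\frac32(y-c)^{-2}$, which is negative everywhere. The chain rule for $S$ therefore gives, for each of these branches,
$$\frac{\psi'''(x_0)}{\psi'(x_0)}\ge S\psi(x_0)\ge\frac{3}{2|y-c|^2|Df^k(y)|^2}\ge\frac38\,s^{2-2\eta}.$$
In terms of (3), this says
$$\int(t-x_0)^{-4}\,d\nu(t)\ge|\psi'(x_0)|\,(s^{1-\eta}/4)^2 .$$
The measure $(t-x_0)^{-2}d\nu(t)$, with an extra mass $\alpha$ at infinity, has total mass $|\psi'(x_0)|$. Jensen's inequality for this measure yields
$$\int(t-x_0)^{-N-2}\,d\nu(t)\ge|\psi'(x_0)|\,(s^{1-\eta}/4)^N.\tag{16}$$

We have $h_n[x_0,\dots,x_N]=h_n^{(N)}(\zeta)/N!$ for some $\zeta\in J$ within $s^{-3}$ of $x_0$. Up to its positive coefficient, each branch contributes $(N+1)\int(t-\zeta)^{-N-2}d\nu(t)$. Since $N$ is even, all contributions are nonnegative. Also $|t-\zeta|\le2|t-x_0|$ for $t\notin J$. Thus (15) and (16) give
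$$h_n[x_0,\dots,x_N]\ge\frac{\rho_*}8\,4^{-s}\,(s^{1-\eta}/8)^N.\tag{17}$$

*Contradiction.* As $s\to\infty$, the right side of (17) tends to infinity, and so does its ratio to the right side of (14). Hence $(h_n-R_m)[x_0,\dots,x_N]\to\infty$.

On the other hand, the explicit formula for a divided difference and (13) give
$$|(h_n-R_m)[x_0,\dots,x_N]|\le(N+1)\,s^{6N}\big(e^{-\kappa n/2}+\exp(-s^{1+2\varepsilon})\big).$$
This tends to zero, because $N\ln s$ is both $o(n)$ and $o(s^{1+2\varepsilon})$. ∎

Taking $w(x)=1/(\pi\sqrt{x(1-x)})$, Theorems 1(b) and 3 determine the order of convergence of (8). For almost every chaotic parameter and almost every $x\in\Lambda$,
$$\liminf_{m\to\infty}\frac{\ln\ln\big(1/|\rho_m(x)-\rho(x)|\big)}{\ln m}=\frac12 .$$

## 6. Conclusion

For almost every logistic map, an explicit linear combination of the first $m$ Chebyshev moments gives the Lyapunov exponent with error $\exp(-m^{1/2-\varepsilon})$. In the chaotic case the same weights recover the density almost everywhere at this rate. The power $1/2$ is optimal among polynomial reconstructions of the density, while the ME solution cannot attain even $m^{-1-\varepsilon}$ on a subset of the attractor of positive measure.

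The results are asymptotic, with constants that depend on the parameter and the point, so they do not decide which method is better at a given moderate $m$. Moments obtained from a finite orbit add a sampling error, which propagates as described in Section 4. Unlike the ME solution, $\rho_m$ need not be positive. Both lower bounds concern the density, and we have not determined whether $1/2$ is also optimal for linear estimates of $\Gamma$ with parameter-independent weights.
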